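\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}

\title{Stable travelling chimera states in magnetically driven SQUID metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of chains of Superconducting QUantum Interference Devices (SQUIDs) with
dipole-dipole coupling have shown multiheaded chimera states together with metastable
patterns of drifting incoherence. It is proved here that the same equations, with a uniform
sinusoidal drive, have chimera states which travel forever at constant velocity and are
exponentially stable. The number of heads is arbitrary, and so are their positions, subject
to a minimum spacing. On a region of any prescribed width around each head, the mean square
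of the local order parameter is below twice its value for independent random phases. The
travelling states coexist with the synchronized state and with pinned states of every binary
pattern, on the infinite chain and on all sufficiently long rings. The result holds for every
loss coefficient $0<\gamma<2$ and every sufficiently weak coupling of either sign, on an open
set of the remaining parameters in the strongly driven, hysteretic regime.
\end{abstract}

\section{Introduction}
\label{sec:intro}

SQUID metamaterials are arrays of superconducting rings, each containing a Josephson junction,
which interact through their mutual inductances \cite{review}. Their tunability, multistability
and self-induced transparency have been established experimentally
\cite{Trepanier,Jung,Zhang}. From the dynamical point of view they are lattices of identical,
damped and driven nonlinear oscillators, with a weak and symmetric coupling that decays as the
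inverse cube of the distance.

Such lattices are natural candidates for chimera states, in which coherent and incoherent
domains are present at the same time \cite{Kuramoto,Abrams}. Long-lived SQUID chimeras were
found numerically in Ref.~\cite{LAZ15}. Hizanidis, Lazarides, Neofotistos and Tsironis
\cite{HIZ16} then showed by simulation that chimeras with one or two heads, solitary states and
a travelling incoherent pattern occur for the same parameters. Later simulations treated local
coupling \cite{HIZ16b}, flux gradients \cite{HIZ19} and two-dimensional arrays \cite{HIZ20}.
In Ref.~\cite{HIZ16b} the drifting patterns are described as metastable. Simulations alone
cannot decide whether a chimera is permanent, since chimeras in finite rings may be very long
transients \cite{Wolfrum}.

Travelling chimeras are also known for phase oscillators. They have been observed numerically
with symmetric coupling \cite{Xie}, and analyzed in the continuum limit for asymmetric or
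advective coupling \cite{Omelchenko20,Smirnov}. Moving breathers have been computed in the
driven Frenkel--Kontorova chain \cite{Marin}, and mode-locked propagation has been studied in
coupled map lattices \cite{Carretero,Coutinho}. Stable \emph{pinned} patterns can be
constructed rigorously by continuation from zero coupling \cite{MacKay}. That method does not
give a localized state moving into a stable background, because such motion is caused by the
coupling. We are not aware of a published proof of existence or stability of a travelling
chimera in a SQUID metamaterial.

In the present work such a proof is given for the equation of Ref.~\cite{HIZ16}, with the full
inverse-cube interaction and a single-frequency drive. The coexistence observed there becomes a
theorem, with any number of heads and with exact, permanent motion in place of metastable
drift. The parameter regime differs from the simulated one, as discussed in
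Section~\ref{sec:concl}.

In the next Section the model, the measure of synchronization and the main result are
presented. In Section~\ref{sec:map} the strongly driven metamaterial is reduced to a coupled
map lattice. The travelling and pinned states are constructed in Section~\ref{sec:states}, and
their coherent and incoherent domains are identified in Section~\ref{sec:coh}.
Section~\ref{sec:concl} contains the conclusions.

\section{SQUID Metamaterial Model and Measure of Synchronization}
\label{sec:model}

In normalized units, the flux $\phi_n$ through the $n$th SQUID obeys \cite{HIZ16}
\begin{equation}
\label{model}
 \ddot\phi_n+\gamma\dot\phi_n+\beta\sin(2\pi\phi_n)
 =\big[\Lambda^{-1}(\phi_{ext}-\phi)\big]_n ,\qquad
 \phi_{ext}=\phi_{dc}+\phi_{ac}\cos\Omega t ,
\end{equation}
where $\gamma$ is the loss coefficient, $\beta=\beta_L/2\pi$ is the SQUID parameter, and
\[
 \Lambda=1+\lambda_0K,\qquad (Kx)_n=\sum_{r\ne0}|r|^{-3}x_{n-r}.
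\]
The driving period is $T=2\pi/\Omega$. We take $n\in\Z$ and work with bounded sequences and the
supremum norm, in which $\|K\|=2\zeta(3)<2.41$. Functions such as the sine act on sequences site
by site. Equation~(\ref{model}) has a smooth, globally Lipschitz vector field. A ring of $N$
SQUIDs is described by its $N$-periodic solutions.

Spatial coherence is measured, as in Refs.~\cite{Omelchenko11,HIZ16}, by the local order
parameter, which we normalize by the number of sites in the window:
\[
 Z_n(t)=\frac1{2\delta+1}\sum_{|k-n|\le\delta}e^{2\pi i\phi_k(t)} .
\]
Equal phases give $|Z_n|=1$. Independent, uniformly distributed phases give the mean square
$1/(2\delta+1)$. Brackets $\langle\cdot\rangle$ denote the time average over a half-period
$[(j-1)T/2,\,jT/2]$, $j\in\Z$, with time counted from a suitable phase of the drive.

\begin{theorem}
Let $0<\gamma<2$ and $0<\eta<1$, and let $\delta\ge1$, $R\ge0$ and $P\ge3$ be integers. There
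are an integer $L$ and a number $\lambda_*>0$ such that, for every $\lambda_0$ with
$0<|\lambda_0|<\lambda_*$, the following holds on a non-empty open set of parameters
$(\beta,\Omega,\phi_{ac},\phi_{dc})$.
\begin{itemize}
\item[(a)] \emph{Synchronized state.} Equation~(\ref{model}) has a spatially uniform,
$T$-periodic solution $\phi^s$.

\item[(b)] \emph{Travelling chimeras.} For every set $\cH\subset\Z$ whose points are at least
$L$ apart, there is a solution $\phi^{\cH}$ such that
\begin{equation}
\label{travel}
 \phi^{\cH}_{n+1}(t+PT)=\phi^{\cH}_n(t)\qquad\text{for all $n$ and $t$.}
\end{equation}
Its heads are the sites $\cH+\lfloor t/(PT)\rfloor$. If $P\ge P_0$, where $P_0$ depends only on
$R$ and $\delta$, then on every half-period and at every site $n$ within distance $R$ of a head,
\begin{equation}
\label{incoh}
 \langle|Z_n|^2\rangle<\frac{2}{2\delta+1}.
\end{equation}

\item[(c)] \emph{Pinned states.} For every set $\cB\subset\Z$ there is a $T$-periodic solution
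$\phi^{\cB}$. If $p_n$ is the fraction of the window $|k-n|\le\delta$ that lies in $\cB$, then
\begin{equation}
\label{incoh2}
 \langle|Z_n|^2\rangle\le1-2(1-\eta)\,p_n(1-p_n).
\end{equation}

\item[(d)] \emph{Coherent domains.} As the distance from $n$ to the heads, or to $\cB$, tends
to infinity, $(\phi_n,\dot\phi_n)-(\phi^s,\dot\phi^s)\to0$ and hence $|Z_n|\to1$. The
convergence is uniform in $t$, $\cH$ and $\cB$.

\item[(e)] \emph{Stability.} All these solutions are exponentially stable in the supremum norm
of $(\phi,\dot\phi)$, with a common attraction radius and a common rate. The empty set gives
$\phi^s$, and otherwise the solutions are all distinct. An $N$-periodic set gives a solution on
the ring of $N$ SQUIDs.
\end{itemize}
\end{theorem}

Reflection of the lattice gives states that move to the left. In (c), isolated points of $\cB$
give solitary states, and separated disordered stretches give pinned multiheaded chimeras.

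\section{Strong Driving and Reduction to a Coupled Map Lattice}
\label{sec:map}

The operator $\Lambda^{-1}$ multiplies constant sequences by
$\mu=(1+2\zeta(3)\lambda_0)^{-1}$. After a shift of the time origin, the uniform periodic
response of the linear part of Eq.~(\ref{model}) is $\Theta/2\pi$, where
\[
 \Theta(t)=\alpha+A\cos\Omega t,\qquad \alpha=2\pi\phi_{dc},\qquad
 A=\frac{2\pi\mu\,\phi_{ac}}{|\mu-\Omega^2+i\gamma\Omega|}.
\]
With $2\pi\phi_n=\Theta+u_n$, Eq.~(\ref{model}) becomes
\begin{equation}
\label{ueq}
 \ddot u+\gamma\dot u+\Lambda^{-1}u+\beta_L\sin(\Theta+u)=0 .
\end{equation}
Let $\tau=T/2$, and let $t_j=(j-1)\tau$ be the turning points of $\Theta$. For large $A$ the
Josephson term oscillates rapidly except near these points, where it acts as a kick. The same
stationary-phase idea is classical in the theory of wave-particle interaction \cite{Karney}.
Fix $\kappa>0$ and take
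\begin{equation}
\label{Abeta}
 A\in\frac\pi4+2\pi\mathbb N,\qquad \beta_L=\kappa\,\Omega\sqrt{\frac A{2\pi}} .
\end{equation}
By the \emph{kicked system} we mean the free equation
$\ddot u+\gamma\dot u+\Lambda^{-1}u=0$ together with the jumps
$\dot u\to\dot u-\kappa\sin(\alpha+u)$ at the times $t_j$.

\begin{lemma}
\label{lem:kick}
Let $A\to\infty$ according to Eq.~(\ref{Abeta}), with $\gamma,\lambda_0,\Omega,\alpha,\kappa$
fixed. The map which advances $(u,\dot u)$ from $t_j-\tau/2$ to $t_j+\tau/2$ converges in $C^1$
to that of the kicked system, and $u(t)$ converges uniformly on $[t_j-\tau/2,t_{j+1}]$. Both
limits are uniform in $j$ and on bounded sets of initial data.
\end{lemma}

\begin{proof}
Let $E(t)=\beta_L\int_{t_j-\tau/2}^te^{i\Theta(t')}dt'$. By van der Corput's estimates
\cite{Stein}, the integral is $O(A^{-1/2})$ uniformly in $t$, so $E$ stays bounded. By the
stationary-phase formula \cite{Stein}, each turning point that is passed contributes
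\[
 \beta_L\sqrt{\frac{2\pi}{A\Omega^2}}\;e^{i\alpha\pm i(A-\pi/4)}+o(1)=\kappa e^{i\alpha}+o(1).
\]
Thus $E$ converges to a step function $E_\infty$ with jumps $\kappa e^{i\alpha}$, pointwise away
from the turning points and therefore in $L^1$. In the variable
$w=\dot u+\mathrm{Im}(Ee^{iu})$, Eq.~(\ref{ueq}) reads
\[
 \dot u=w-\mathrm{Im}(Ee^{iu}),\qquad
 \dot w=\big[\mathrm{Re}(Ee^{iu})-\gamma\big]\big[w-\mathrm{Im}(Ee^{iu})\big]-\Lambda^{-1}u .
\]
With $E_\infty$ in place of $E$, this is the kicked system. For bounded $E$ the right-hand side
grows at most linearly, and its derivatives in $(u,w,E)$ are bounded on bounded sets. Gronwall's
inequality, applied to these equations and to their linearization, bounds the differences of the
solutions and of their derivatives with respect to the initial data by a constant times
$\|E-E_\infty\|_{L^1}$. Since $E\to E_\infty$ at $t_j+\tau/2$, we can return there to the
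variables $(u,\dot u)$. Finally, only the parity of $j$ matters.
\end{proof}

For numbers $a>10^7$ and $c\in[-1.01,-0.99]$, to be fixed in Section~\ref{sec:states}, define
the coupled map lattice
\begin{equation}
\label{cml}
 F(q)=f(q)+cKs(q),\qquad s(q)=\sin^2(q/a),\qquad f(q)=a^2s(q)-1 .
\end{equation}
We now choose the parameters so that the kicked system is close to $F$. Put
$\omega_0=(1-\gamma^2/4)^{1/2}$ and
\[
 \omega=(\Lambda^{-1}-\gamma^2/4)^{1/2},\qquad C=\cos\omega\tau,\qquad
 S=\omega^{-1}\sin\omega\tau,\qquad \rho=e^{-\gamma\tau/2}.
\]
For small $\lambda_0$ the operators $\omega$, $C$ and $S$ are convergent power series in $K$,
so they are convolutions with summable kernels. Let $M$ be a positive integer with
$(-1)^M\lambda_0>0$, and set
\begin{equation}
\label{param}
 \xi=\frac{\pi Ma^2}{2|c|\omega_0^2},\quad
 \tau=\frac{\pi M+\lambda_0\xi}{\omega_0},\quad
 \kappa=\frac{a\omega_0}{\rho|\lambda_0|\xi},\quad
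 \alpha=\frac\pi2+a+\frac{2\zeta(3)c-2}{a}.
\end{equation}
Since $\omega=\omega_0-\lambda_0K/(2\omega_0)+O(\lambda_0^2)$ and $c<0$, we have
$\omega\tau=\pi M+\lambda_0\xi(1+cK/a^2)+O(\lambda_0^2)$. Hence, for fixed $M$ and
$\lambda_0\to0$,
\begin{equation}
\label{Glim}
 C\to(-1)^M,\qquad S\to0,\qquad G:=\kappa\rho S\to G_0:=a+\frac caK,\qquad
 \rho\to e^{-\pi M\gamma/(2\omega_0)} .
\end{equation}
In particular $G$ and $S$ are invertible for small $\lambda_0\ne0$.

Given $(u,\dot u)$ at time $t_j-\tau/2$, continue it by the free equation. Let $X$ and $v$ be
the position and velocity of this continuation at $t_j$, and let $z$ be $\rho$ times its
position at $t_{j-1}$. Then
\begin{equation}
\label{zdef}
 z=(C-\gamma S/2)X-Sv .
\end{equation}
Define $q$ by $X+\alpha=\pi/2+2q/a$, so that $\sin(X+\alpha)=1-2s(q)$. As $S$ is invertible,
$(q,z)$ are affine coordinates on the phase space. Let $\Psi_j$ be the half-period map of
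Eq.~(\ref{ueq}) in these coordinates. It commutes with lattice translations, and
$\Psi_{j+2}=\Psi_j$.

\begin{lemma}
\label{lem:red}
On any bounded set, the maps $\Psi_j$ are arbitrarily close in $C^1$ to
$(q,z)\mapsto(F(q),0)$, provided that $M$ is large enough, then $|\lambda_0|\neq0$ is small
enough, and then $A$ is large enough.
\end{lemma}

\begin{proof}
Free solutions satisfy $u(t+\tau)=2\rho Cu(t)-\rho^2u(t-\tau)$. A velocity jump $\Delta v$ adds
$\rho S\Delta v$ to the position a time $\tau$ later. The kicked map is therefore
\[
 X'=2\rho CX-\rho z-G\sin(X+\alpha),\qquad z'=\rho X .
\]
By Eq.~(\ref{Glim}) it is $C^1$-close to $X'=-G_0(1-2s(q))$, $z'=0$. With the value of $\alpha$
in Eq.~(\ref{param}), the latter is $q'=a^2s(q)+cKs(q)-1=F(q)$, $z'=0$. Lemma~\ref{lem:kick}
completes the proof.
\end{proof}

\section{Multistability and Travelling States}
\label{sec:states}

The mechanism of propagation is as follows. For moderate $q$ the local map is close to
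$q\mapsto q^2-1$, which has the superstable cycle $0\leftrightarrow-1$. In the background, $q$
is near $0$ at even times. If one site reaches $q=\pi a/2$ at an even time, then $s=1$ there,
and its two neighbors receive the impulse $c\approx-1$. A neighbor in the background phase is
sent to $-2$, and then runs through $3,8,63,\dots$ until it reaches $\pi a/2$ in turn. A neighbor
in the opposite phase of the cycle is merely returned to the background phase. We choose $a$ so
that a site which has just fired falls into this opposite phase. The excitation can then move in
one direction only, as in an excitable automaton with a refractory state \cite{Greenberg}.

\subsection{A single head}

Let $m=2P\ge6$, $b_1=2$ and $b_{i+1}=b_i^2-1$, so that $b_5=3968$ and $b_6=15745023$. Choose
$a$ with
\begin{equation}
\label{adef}
 a-1/a\in\pi\Z,\qquad |\pi a/2-b_m|\le2.5 .
\end{equation}
This is possible because consecutive positive solutions of the first condition are less than
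$\pi$ apart. Then $a>10^7$, and $a^2-1$ is a period of both $s$ and $f$. Put
$\nu=3/b_{m-1}$. We have
\begin{equation}
\label{sizes}
 (b_{m-1}+\nu)^2\le b_m+8\le1.6\,a,\qquad 4/a<\nu<10^{-3}.
\end{equation}
A travelling wave $q_n(j)=Q(j-nm)$ is an orbit of $F$ if
\begin{equation}
\label{profile}
 Q(j+1)=f(Q(j))+c\,h(j),\qquad h(j)=\sum_{r\ne0}|r|^{-3}s\big(Q(j-rm)\big).
\end{equation}
Write $j=rm+i$ with $1\le i\le m$, and call $r$ the block of $j$. Table~\ref{tab} assigns to
each $j$ an interval $I(j)$ and a weight $W(j)$.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
block & position & interval $I$ & weight $W$\\
\hline
regular, $r\ne0,-1$ & $i=1$ & $[-1.13,-0.98]$ & $6$\\
 & $i=2$ & $[-0.28,0.28]$ & $15$\\
 & $i=3$ & $[-1.001,-0.92]$ & $10$\\
 & $i=4$ & $[-0.16,0.16]$ & $22$\\
 & odd $i\ge5$ & $[-1.001,-0.97]$ & $9$\\
 & even $i\ge6$ & $[-0.06,0.06]$ & $20$\\
\hline
growing, $r=-1$ & $i=1$ & $[-2-\nu,-2+\nu]$ & $6$\\
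 & $i=2$ & $[3-\nu,3+\nu]$ & $26$\\
 & $3\le i<m$ & $[b_i-\nu,b_i+\nu]$ & $7b_i^{3/2}$\\
 & $i=m$ & $\{\pi a/2\}$ & $7b_m^{3/2}$\\
\hline
refractory, $r=0$ & $i=1$ & $a^2-1+J_0$ & $6$\\
 & odd $i\ge3$ & $J_0$ & $6$\\
 & even $i$ & $J_1$ & $2$\\
\hline
\end{tabular}
\caption{Intervals and weights, with $J_0=[-0.01,0.01]$ and $J_1=[-1.001,-0.999]$.}
\label{tab}
\end{table}

\begin{lemma}
\label{lem:profile}
For some $c\in[-1.01,-0.99]$, Eq.~(\ref{profile}) has a solution with $Q(j)\in I(j)$ for all $j$.
\end{lemma}

\begin{proof}
The set of pairs $(Q,c)$ in $\prod_jI(j)\times[-1.01,-0.99]$ is convex, and compact in the
product topology. Define a map $(Q,c)\mapsto(Q^*,c^*)$ on it by $Q^*(0)=\pi a/2$ and
\begin{align}
 Q^*(j+1)&=f(Q(j))+c\,h(j), && j<-m\ \text{ or }\ j\ge0,\label{fw}\\
 Q^*(j)&=\pm a\arcsin\frac{\sqrt{Q(j+1)+1-c\,h(j)}}{a}, && -m<j<0,\label{bw}\\
 c^*&=\frac{Q(-m+1)-f(Q(-m))}{h(-m)} .\label{match}
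\end{align}
The minus sign in Eq.~(\ref{bw}) is taken for $j=-m+1$ only. A fixed point solves
Eq.~(\ref{profile}). The series for $h$ converges uniformly, so the map is continuous. By the
Schauder--Tychonoff theorem it suffices to show that the set is mapped into itself.

We have $s(Q(0))=1$, and by Eq.~(\ref{sizes}) $s(Q(j))\le1.6/a$ for $j\ne0$. Hence, up to an
error between $0$ and $3.9/a$, $h(j)$ equals $|r|^{-3}$ if $j=rm\ne0$ and vanishes otherwise.

\emph{Forward steps.} For $j=0$, Eq.~(\ref{fw}) gives $Q^*(1)=a^2-1+c\,h(0)\in I(1)$. For the
other $j$ it gives
\begin{equation}
\label{approx}
 Q^*(j+1)=Q(j)^2-1+
 \begin{cases}c|r|^{-3},&j=rm,\\ 0,&j\notin m\Z,\end{cases}
\end{equation}
with an error below $5/a<10^{-6}$. Here $Q(1)$ is understood modulo $a^2-1$. The images of the
six regular intervals under $q\mapsto q^2-1$ lie, in order, in
\begin{gather*}
 [-0.0396,0.2769],\quad[-1,-0.9216],\quad[-0.1536,0.0021],\\
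 [-1,-0.9744],\quad[-0.0591,0.0021],\quad[-1,-0.9964].
\end{gather*}
Those of $J_0$ and $J_1$ lie in $[-1,-0.9999]$ and $[-0.002,0.0021]$. Within a block, each image
is therefore contained in the next interval, with a margin larger than the error. At the start
of a block with $|r|\ge2$ we get $Q^*(rm+1)\in[-1.127,-0.996]$. For $r=1$ we have
$Q(m)\in J_1$, and so $Q^*(m+1)\in[-1.013,-0.987]$. Both ranges lie in $[-1.13,-0.98]$.

\emph{Backward steps.} Let $j=-m+i$, and let $y$ be the square root in Eq.~(\ref{bw}). Then
$|y^2-b_i^2|\le2\nu$ for $i\le m-2$, and $|y^2-b_i^2|\le2.51$ for $i=m-1$. In both cases
$|y-b_i|\le0.6\,\nu$. By Eq.~(\ref{sizes}),
\[
 0\le a\arcsin\frac ya-y\le\frac{y^3}{5a^2}\le\frac{1.6^2}{5b_{m-1}}<\frac\nu5 .
\]
Thus $Q^*(j)\in I(j)$.

\emph{Matching.} In Eq.~(\ref{match}) we have $|Q(-m+1)+2|\le\nu$,
$f(Q(-m))\in[-1,-0.9964]$ and $1\le h(-m)\le1+3.9/a$. Hence $c^*\in[-1.005,-0.998]$.
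\end{proof}

From now on $Q$ and $c$ are fixed. Since $f'(q)=a\sin(2q/a)$, we have $|f'(q)|\le2|q|$ and
$f'(\pi a/2)=0$. The weights have been chosen so that
\begin{equation}
\label{weights}
 |f'(q)|\,W(j)+1\le W(j+1)\qquad\text{for } q\in I(j).
\end{equation}
Indeed, in the six regular rows the left side is at most $14.6$, $9.4$, $21.1$, $8.1$, $19.1$ and
$3.4$. On $J_0$ and $J_1$ it is at most $1.2$ and $5.1$. In the growing block it is at most
$25.1$ for $i=1$ and $157.1<7\cdot8^{3/2}$ for $i=2$, and it equals $1$ for $i=m$. For $3\le i<m$
we use $b_i\ge8$ to obtain
\[
 14(b_i+\nu)b_i^{3/2}+1\le15\,b_i^{5/2}\le7(b_i^2-1)^{3/2}.
\]
Every block starts with the weight $6$, so Eq.~(\ref{weights}) also holds when blocks are put
together in any order. The largest weight is $W_*=7b_m^{3/2}\le a^2/5$.

Suppose now that a configuration $q$ and weights $1\le W_n,W_n'\le W_*$ satisfy
$|f'(q_n)|W_n+1\le W_n'$ for all $n$. Because $s'=f'/a^2$, any vector $x$ with $|x_n|\le W_n$
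satisfies
\begin{equation}
\label{contr}
 \big|(DF(q)x)_n\big|\le W_n'-1+|c|\,\|K\|\,W_*/a^2\le W_n'-\tfrac12 .
\end{equation}
This inequality is the source of all the stability statements below.

\subsection{Pinned patterns and trains of heads}

Given $\cB\subset\Z$, assign to the site $n$ at time $j$ the interval $J_0$, with weight $6$, if
$n\notin\cB$ and $j$ is even or if $n\in\cB$ and $j$ is odd. Otherwise assign $J_1$, with weight
$2$. By the estimates in Lemma~\ref{lem:profile}, $F$ maps the product of the intervals at time
$j$ into the product at time $j+1$. By Eq.~(\ref{contr}) it does so as a contraction in the
weighted norms. There is thus a unique orbit $q^{\cB}(j)$, $j\in\Z$, in these products, and it
has period $2$. For $\cB=\emptyset$ it is spatially uniform, and we call it $q^0(j)$.

The profile approaches this background:
\begin{equation}
\label{decay}
 Q(j)-q^0(j)\to0\qquad\text{as }|j|\to\infty .
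\end{equation}
To see this, let $D=\limsup_{|j|\to\infty}|Q(j)-q^0(j)|/W(j)$. In regular blocks both $Q(j)$
and $q^0(j)$ lie in $I(j)$. Since $m$ is even, $q^0$ also solves Eq.~(\ref{profile}). Subtract
the two equations and estimate as in Eq.~(\ref{contr}). The contribution of any fixed finite set
of blocks to the sum $h(j)$ tends to zero as $|j|\to\infty$. The regular weights are at most
$22$, so $D\le(1-1/44)D$, and $D=0$.

Next let $\cH$ have spacings at least $L\ge16$, and write $j=\ell m+i$ with $1\le i\le m$. The
heads at time $j$ are the sites $\sigma+\ell$, $\sigma\in\cH$. Define
\begin{equation}
\label{glue}
 \bar q_n(j)=
 \begin{cases}
 Q(rm+i),& \text{if } r=\sigma+\ell-n \text{ has } |r|\le L/4 \text{ for some }\sigma\in\cH,\\
 q^0(j),&\text{otherwise.}
 \end{cases}
\end{equation}
Let $W_n(j)$ be $W(rm+i)$ in the first case and the regular weight of position $i$ in the
second. Then
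\begin{equation}
\label{adm}
 |f'(\bar q_n(j))|\,W_n(j)+1\le W_n(j+1),\qquad 1\le W_n(j)\le W_* .
\end{equation}
The same inequalities hold for $\bar q=q^{\cB}$ with its weights.

The sequence (\ref{glue}) is almost an orbit of $F$. Let $\epsilon_L$ be the supremum of
$|Q(j)-q^0(j)|$ over $|j|\ge m(L/4-1)$. Given $n$ and $j$, let $\sigma+\ell$ be a head nearest
to $n$, and compare $\bar q$ with the exact orbit $Q(j-(k-\sigma)m)$. The two differ by at most
$\epsilon_L$ at the sites $|k-n|\le L/8$ at time $j$, and at the site $n$ at time $j+1$. Using
$|f'|\le a$, $|s'|\le1/a$ and $0\le s\le1$, we find
\begin{equation}
\label{resid}
 \|F(\bar q(j))-\bar q(j+1)\|\le(a+2)\epsilon_L+1.01\sum_{|r|>L/8}|r|^{-3}.
\end{equation}
By Eq.~(\ref{decay}) this tends to zero as $L\to\infty$, uniformly in $\cH$ and $j$.

\subsection{Existence and stability in the metamaterial}

For $0<\varepsilon\le1/(24W_*^2)$, consider the boxes
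\[
 U_j=\{(q,z):\ |q_n-\bar q_n(j)|\le\varepsilon W_n(j),\ |z_n|\le\varepsilon\ \text{ for all }n\}.
\]

\begin{lemma}
\label{lem:tube}
Suppose that $\bar q$ satisfies Eq.~(\ref{adm}) and
$\|F(\bar q(j))-\bar q(j+1)\|\le\varepsilon/16$ for all $j$. Suppose also that on $U_j$
\[
 \|\Psi_j-(F,0)\|\le\varepsilon/16,\qquad\|D\Psi_j-D(F,0)\|\le1/(8W_*).
\]
Then exactly one orbit of the maps $\Psi_j$ lies in $U_j$ for all $j\in\Z$. It stays at distance
at least $\varepsilon/8$ from the boundaries of the boxes, and it attracts all orbits starting
in a box at the rate $1-1/(4W_*)$ per step.
\end{lemma}

\begin{proof}
Use at time $j$ the norm $\max(\sup_n|x_n|/W_n(j),\|y\|)$ for vectors $(x,y)$. A unit vector has
supremum norm at most $W_*$. Since $|f''|\le2$, on $U_j$ we have
\[
 \|DF(q)-DF(\bar q(j))\|\le3\varepsilon W_*\le1/(8W_*).
\]
By Eq.~(\ref{contr}), $D\Psi_j$ therefore maps a unit vector to one with $q$-components at most
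$W_n(j+1)-1/4$ and $z$-components at most $1/8$ in modulus. So $\Psi_j$ contracts the convex set
$U_j$ by the stated factor. It moves the center of $U_j$ to within $\varepsilon/8$ of the center
of $U_{j+1}$. Hence $\Psi_j(U_j)$ lies in $U_{j+1}$, at distance at least $\varepsilon/8$ from
the boundary. As $l\to\infty$, the nested sets $\Psi_{j-1}\circ\dots\circ\Psi_{j-l}(U_{j-l})$
shrink to a single point, and these points form the required orbit.
\end{proof}

We now choose, in this order,
\begin{equation}
\label{order}
 \varepsilon\ \text{small},\qquad L\ \text{large},\qquad M\ \text{large},\qquad
 |\lambda_0|\ \text{small},\qquad A\ \text{large}.
\end{equation}
One value of $M$ is taken for each sign of $\lambda_0$. All the boxes lie in one bounded set. By
Eq.~(\ref{resid}) and Lemma~\ref{lem:red}, Lemma~\ref{lem:tube} then applies to all $\cH$ and
$\cB$ at once, and it yields the solutions $\phi^{\cH}$ and $\phi^{\cB}$. Their uniform
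exponential stability follows because the flow over a half-period is Lipschitz.

The solutions inherit the symmetries of their boxes, by uniqueness. The sequence (\ref{glue})
and its weights are invariant under $(n,j)\to(n+1,j+m)$, and $\Psi_{j+m}=\Psi_j$. Since
$m\tau=PT$, this proves Eq.~(\ref{travel}). In the same way $\phi^{\cB}$ is $T$-periodic,
translating a set translates its solution, and $N$-periodic sets give $N$-periodic solutions.
The set $\cB=\emptyset$ gives a uniform solution $\phi^s$. Its boxes are contained in those of
$\cH=\emptyset$, which therefore gives the same solution.

At the times $j\in m\Z$ the reference sequences equal $\pi a/2$ exactly at the sites which are
about to become heads. Pinned references with different $\cB$ differ by almost $1$ at some site.
So the boxes of different states are disjoint at these times. This proves (a) and (e), and the
existence statements in (b) and (c).

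\section{Coherent and Incoherent Domains}
\label{sec:coh}

After each kick, a SQUID rings with an amplitude that is close to $\kappa$ times $1-2s(q_n)$, up
to a common factor. Since $\kappa\to\infty$ as $\lambda_0\to0$, SQUIDs with different values of
$s(q_n)$ lose their phase relation. We first show that these values are indeed different around
a head.

\begin{lemma}
\label{lem:sep}
There is $P_0$, depending only on $R+\delta$, such that for $P\ge P_0$
\[
 s(Q(rm+i))\ne s(Q(r'm+i))
\]
for all $1\le i\le m$ and all $r\ne r'$ with $|r|,|r'|\le R+\delta$, except possibly when
$r'=-r$ and $|r|\ge2$.
\end{lemma}

\begin{proof}
The function $s$ is strictly increasing in $|q|$ for $|q|\le\pi a/2$. If one of the two blocks
is growing or refractory, the claim can be read off Table~\ref{tab}. Let both be regular, and
let $m\to\infty$.

Inside a regular or refractory block, Eq.~(\ref{approx}) gives $|Q(j+2)|\le2Q(j)^2+O(1/a)$ for
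the entries near zero. This is at most $0.12|Q(j)|+O(1/a)$ once $|Q(j)|\le0.06$. Hence
$Q(rm)\to0$ for $r\ne0,1$, and $Q(m)\to-1$. Equation~(\ref{match}) then gives $c\to-1$, and so
\[
 Q(rm+1)\to-1-e_r,\qquad e_1=0,\qquad e_r=|r|^{-3}\ \text{ for }|r|\ge2 .
\]
For the pairs under consideration, $e_r\ne e_{r'}$.

Let $y_1=Q(rm+1)$ and $y_{i+1}=y_i^2-1$, and define $y_i'$ in the same way from $r'$. These
sequences stay in the regular intervals, and by Eq.~(\ref{approx})
$|Q(rm+i)-y_i|\le5\cdot3^i/a$, and likewise for $y_i'$. Put $d_i=\big||y_i|-|y_i'|\big|$. Since
$y_1\to-1-e_r$ and $y_2\to2e_r+e_r^2$, for large $m$ we have $d_1,d_2\ge d$, where
$d\in(0,1)$ depends only on $R+\delta$. For $i\ge3$ both sequences lie in $[-1,0]$. Thus
\[
 d_{i+1}=d_i\,(|y_i|+|y_i'|)\qquad\text{for }i\ge2 .
\]
The right side is at least $d_i^2$ for even $i$ and at least $d_i$ for odd $i$. It follows that
$d_i\ge d^{\,2^{m/2}}$ for all $i\le m$. On the other hand, induction gives
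$b_m>2^{2^{m-2}}$, and $a\ge b_m/2$. For large $m$, therefore, $d_i>10\cdot3^m/a$, and so
$|Q(rm+i)|\ne|Q(r'm+i)|$.
\end{proof}

Let $d_*>0$ be smaller than the distance between $s(J_0)$ and $s(J_1)$ and, if $P\ge P_0$, smaller
than the finitely many non-zero differences in Lemma~\ref{lem:sep}. Call two sites $k,k'$
\emph{separated} at time $j$ if $|s(\bar q_k(j))-s(\bar q_{k'}(j))|\ge d_*$. We may assume
$\eta<(2\delta+1)^{-2}$. We claim that the choices (\ref{order}) can be made so that
\begin{equation}
\label{pair}
 \big|\langle e^{i(u_k-u_{k'})}\rangle\big|<\eta\qquad\text{on }[t_j,t_{j+1}]
\end{equation}
for every separated pair and every solution starting in $U_j$.

Consider first the kicked system. By Eq.~(\ref{zdef}) and $S^{-1}=\kappa\rho G^{-1}$, the
velocity just after the kick at $t_j$ is $-\kappa Y$, where
\[
 Y=1-2s(q)-\rho\,G^{-1}\big[(C-\gamma S/2)X-z\big].
\]
Take $\varepsilon$ so small that $s(q_n)$ differs from $s(\bar q_n(j))$ by at most $d_*/4$ on
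$U_j$. By Eq.~(\ref{Glim}), the last term in $Y$ has norm below $d_*/4$ when $M$ is large and
$\lambda_0$ is then small. Hence $|Y_k-Y_{k'}|\ge d_*/2$ for separated sites. For
$0\le t\le\tau$,
\[
 u(t_j+t)=e^{-\gamma t/2}\Big[\Big(\cos\omega t+\frac\gamma2\frac{\sin\omega t}{\omega}\Big)X
 -\kappa\frac{\sin\omega t}{\omega}Y\Big].
\]
For fixed $M$, we have $\omega=\omega_0+O(\lambda_0)$ and $\kappa\lambda_0=O(1)$. Therefore
\[
 u_k-u_{k'}=-\kappa(Y_k-Y_{k'})\chi(t)+g(t),\qquad
 \chi(t)=\omega_0^{-1}e^{-\gamma t/2}\sin\omega_0t ,
\]
where $g$ and $\dot g$ are bounded uniformly in $\lambda_0$, in the sites and in the initial
state. The function $\chi$ has finitely many critical points on $[0,\tau]$. Remove neighborhoods
of them of total length $\eta\tau/4$. On the remaining intervals, one integration by parts shows
that the integral of $e^{i(u_k-u_{k'})}$ is $O(1/\kappa)$. So the average in Eq.~(\ref{pair}) is
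below $\eta/2$ for small $\lambda_0$. By Lemma~\ref{lem:kick}, Eq.~(\ref{pair}) holds for
Eq.~(\ref{ueq}) when $A$ is large.

The common phase $\Theta$ cancels in $|Z_n|$, so that
\[
 \langle|Z_n|^2\rangle=\frac1{(2\delta+1)^2}\sum_{|k-n|,|k'-n|\le\delta}
 \langle e^{i(u_k-u_{k'})}\rangle .
\]
Take $L\ge4(R+\delta)$, and let $n$ be within distance $R$ of a head. By Lemma~\ref{lem:sep},
the only ordered pairs in the window that may fail to be separated are the $2\delta+1$ diagonal
pairs and at most $2(\delta-1)$ pairs placed symmetrically about the head. Hence
\[
 \langle|Z_n|^2\rangle\le\frac{4\delta-1}{(2\delta+1)^2}+\eta<\frac2{2\delta+1},
\]
which is Eq.~(\ref{incoh}). In a pinned state, every pair with exactly one site in $\cB$ is
separated. Such pairs make up the fraction $2p_n(1-p_n)$ of the sum, and Eq.~(\ref{incoh2})
follows.

The hypotheses of Lemma~\ref{lem:tube} and the estimate (\ref{pair}) can be met with a uniform
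margin. They involve only the flow over a bounded time on a bounded set, which depends
continuously on the parameters in $C^1$. Keeping the coordinates $(q,z)$ fixed, we see that they
remain valid in a neighborhood of the chosen values of $(\beta,\Omega,\phi_{ac},\phi_{dc})$.
This gives the open set in the Theorem.

It remains to prove (d). Suppose that it fails for travelling states. By translations and
Eq.~(\ref{travel}), there are then sets $\cH_l$ whose distance from the origin tends to infinity,
and times in $[0,PT]$ at which $(\phi_0^{\cH_l},\dot\phi_0^{\cH_l})$ stays a fixed distance away
from $(\phi^s,\dot\phi^s)$. These solutions and their first two derivatives are uniformly
bounded. A subsequence therefore converges at every site, in $C^1$ on bounded time intervals.
The operator $\Lambda^{-1}$ and the operators that define $(q,z)$ have summable kernels. By
dominated convergence the limit solves Eq.~(\ref{model}), and it lies in the boxes of
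$\cH=\emptyset$ at all times $j$. By uniqueness it is $\phi^s$, which is a contradiction.

For pinned states, the same compactness argument applied to $F$ shows first that
$q^{\cB_l}\to q^0$ at every site when the sets $\cB_l$ recede from the origin. The limit of
$\phi^{\cB_l}$ then lies in the boxes of $\cB=\emptyset$, and we conclude as before. The proof
of the Theorem is complete.

\section{Conclusions}
\label{sec:concl}

A uniformly and sinusoidally driven SQUID metamaterial with symmetric dipole-dipole coupling has
exponentially stable travelling chimeras, with any number of heads. They coexist with pinned
chimeras, solitary states and the synchronized state. The direction of motion is selected by the
initial condition alone. By (d) and (e), a head can be launched by changing the synchronized
state at finitely many sites, after which it propagates indefinitely through SQUIDs that were
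initially synchronized.

The multistability is exponential in the system size. On a ring of $N\ge L$ SQUIDs, the Theorem
gives $2^N$ attractors of period $T$. Placing heads on the non-empty subsets of
$\{L,2L,\dots,\lfloor N/L\rfloor L\}$, and identifying states related by a rotation of the ring,
gives in addition at least $(2^{\lfloor N/L\rfloor}-1)/N$ travelling attractors. Neither the
attraction radius nor the relaxation rate deteriorates with $N$.

The limits of the result should be stated. Every $\gamma\in(0,2)$ is allowed, including the value
$0.0021$ of Ref.~\cite{HIZ16}. However, the proof requires a very weak coupling and very large
$\beta_L$ and $\phi_{ac}$, far from present experiments, and it concerns rings and the infinite
chain. It does not cover the open array with $\beta_L\simeq0.7$, $\phi_{ac}=0.015$ and
$\lambda_0=-0.05$ simulated in Ref.~\cite{HIZ16}, and it does not decide the lifetime of the
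drifting pattern seen there. The incoherence established here is spatial, as measured by $Z_n$,
while the motion on a ring is periodic in time. Whether stable travelling chimeras also exist for
non-hysteretic SQUIDs, with $\beta_L<1$, remains open.

\end{document}
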